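\documentclass{article}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{Definition}{\refstepcounter{Theorem}\medskip\noindent{\bf Definition \theTheorem}\ }{\medskip}
\newcommand{\qed}{\hfill\ensuremath{\Box}\medskip}
\newenvironment{Proof}{\noindent{\bf Proof\ }}{\qed}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1}\enspace}
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of #1}\par\nopagebreak}
\def\U{{\cal U}}\def\H{{\cal H}}\def\g{{\mathfrak g}}\def\cont{2^{\aleph_0}}
\DeclareMathOperator{\dcl}{dcl}\DeclareMathOperator{\tp}{tp}

\begin{document}
\title{Rigid Models of O-minimal Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if a countable o-minimal theory has one rigid model in which the definable points are not dense, then it has such a model in every cardinality $\kappa\ge\cont$. In particular, one rigid model larger than the continuum gives rigid models in all cardinalities from the continuum on. For expansions of ordered groups we determine exactly when this happens.
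\end{abstract}

A structure is {\em rigid} if the identity is its only automorphism. An o-minimal structure can be rigid for a simple reason. Call it {\em Archimedean} if every interval contains a point definable without parameters; for real closed fields this is the usual notion. An automorphism of such a structure fixes a dense set, so it fixes everything. In a countable language this accounts only for models of size at most $\cont$.

Which o-minimal theories have other rigid models, and in which cardinalities? Large rigid real closed fields were found by Shelah \cite{sh83} using $\diamondsuit$, and by Mekler and Shelah \cite{mesh} in ZFC. Marker and Steinhorn \cite{ms}, answering a question of Enayat, found a non-Archimedean one of transcendence degree two. Lange \cite{la} reached all countable degrees greater than one, and Ghioca, Marker and Steinhorn \cite{gms} reached $\aleph_1$. The constructions of \cite{ms,la} also apply to o-minimal expansions of fields. Other theories behave differently. A dense linear order can be rigid only if it is uncountable, and a divisible ordered abelian group is never rigid. Je\v r\'abek \cite{je} showed that Presburger arithmetic has rigid models exactly up to the continuum. In general, as Shelah \cite{sh76} showed in refuting a conjecture of Ehrenfeucht, the class of cardinalities in which a theory has rigid models can be very complicated.

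Our main result, Theorem \ref{main}, is a dichotomy for all countable o-minimal theories, with no assumption that there is a field, a group or even a constant. Either the rigid models are just the Archimedean ones, or there are non-Archimedean rigid models in every cardinality $\kappa\ge\cont$. This determines the possible classes of cardinalities from the continuum on, and determines them completely for theories with definable Skolem functions. The dividing line is not the presence of a field: ordered vector spaces over a non-Archimedean field, with one positive constant, fall on the second side.

\section{Preliminaries}

Throughout, $T$ is a complete o-minimal theory in a countable language, whose order is dense and without endpoints. We work in a sufficiently saturated and homogeneous $\U\models T$ and put $k=\dcl(\emptyset)$. Definable sets may use parameters, while elementary maps are elementary over $\emptyset$. With no further qualification, a {\em type} is a complete 1-type over $\emptyset$ not realized in $k$. We identify it with its convex set of realizations. We use monotonicity, cell decomposition, uniform finiteness and dimension freely \cite{vdd}, together with the following facts.

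\begin{itemize}
\item (definable closure, \cite{ps}) The operator $\dcl$ has the exchange property, and $\tp(a/A)$ is determined by the position of $a$ relative to $\dcl(A)$. A nonempty definably closed set is a model if and only if it is densely ordered without endpoints. Over a finite set there is a countable prime model, which is atomic over every larger finite subset.

\item (stable embeddedness, \cite{pest}) If $I$ is a closed bounded interval, every definable subset of $I^n$ is definable with parameters from $I$.

\item (trichotomy, \cite[Theorems 1.1 and 1.2]{pest}) A point is {\em nontrivial} if it lies in an open interval $I$ with a definable continuous $F:I^2\to\U$ that is strictly monotonic in each variable. Such a point is the zero of a {\em group-interval}: an interval $[-e,e]$ with a definable partial addition making it an interval in a divisible ordered abelian group. For every group-interval $I$, either a real closed field is definable on a subinterval, compatibly with the order, or $I$ is {\em linear}. The latter means that $I$ is an interval in an ordered vector space over an ordered division ring, in such a way that all definable subsets of $I^n$ are semilinear.

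Midpoints give group-intervals definable choice. In the linear case, stable embeddedness shows that a definable family of maps involves only finitely many slopes and boundedly many affine pieces.

\item (uniqueness of fields, \cite{opp}) A real closed field definable in an o-minimal expansion of a real closed field $R$ is definably isomorphic to $R$. The isomorphism is unique, since $R$ has no proper definable subfield.

\item (four subspaces, \cite{gm}) For every field $Z$ and infinite cardinal $\kappa$, there is a $Z$-vector space of dimension $\kappa$ with four subspaces such that every linear endomorphism preserving all four is a scalar.
\end{itemize}

A {\em link} from $a$ to $b$ is a definable continuous strictly monotonic bijection between open intervals that sends $a$ to $b$. Being linked is an equivalence relation, and we call $[a]$ the {\em class} of $a$. It is a countable union of $a$-definable sets.

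\begin{Lemma}\label{classes}
\begin{enumerate}[(a)]
\item If $b\in\dcl(A)\setminus k$, then $b\in\dcl(A\cap[b])$.
\item The class of a nontrivial point is open and consists of nontrivial points. If $a\notin k$ is trivial, then $[a]=\dcl(a)\setminus k$.
\item Let $A=\dcl(A)$, and let $\sigma:A\to\U$ be increasing, the identity on $k$, and elementary on $A\cap E$ for each class $E$. Then $\sigma$ is elementary.
\end{enumerate}
\end{Lemma}

\begin{Proof} (a) If $A_0\subseteq A$ is minimal with $b\in\dcl(A_0)$, exchange and monotonicity link every element of $A_0$ to $b$.

(b) Links preserve nontriviality, and translations link the interior points of a group-interval. Let $a\notin k$ be trivial and let $f$ be a $\bar c$-definable link from $a$ to $b$. Take $x>a$ below every element of $\dcl(a\bar c)$ greater than $a$. Then $x\notin\dcl(\bar c)$ and $\tp(x)=\tp(a)$. If $f(x)\in\dcl(x)$, then to the right of $a$ the map $f$ agrees with an $\emptyset$-definable function, which is continuous and strictly monotonic near $a$. So $b\in\dcl(a)\setminus k$. Otherwise take a minimal subtuple $c_1,\dots,c_n$ with $f(x)\in\dcl(x,c_1,\dots,c_n)$. Then $f(x)=F(x,c_1)$ for a definable $F$ that is continuous and strictly monotonic in both variables near $(x,c_1)$. As in (a), $c_1$ is linked to $x$. This makes $x$, and hence $a$, nontrivial. The reverse inclusion follows from (a).

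(c) Suppose $\sigma$ is elementary on a finite tuple $\bar a$. By (a), the elementary extension of $\sigma\restriction\bar a$ to $\dcl(\bar a)$ agrees with $\sigma$. As $\sigma$ is increasing, it is elementary on $\bar ay$ for every $y\in A$.
\end{Proof}

The next two lemmas are our sources of automorphisms.

\begin{Lemma}\label{convex} Every elementary permutation $\sigma$ of a convex subset $B$ of a model $M$ extends to an automorphism of $M$.
\end{Lemma}

\begin{Proof} Choose $Y\subseteq M$ maximal such that $\sigma\cup{\rm id}_Y$ is elementary, and extend this map to a permutation $\sigma$ of $A=\dcl(B\cup Y)$. We claim that for $z\in A$, the interval of $M$ between $z$ and $\sigma z$ lies in $A$.

Write $z=F(\bar b)$, with $\bar b\in B^n$ and $F$ a $Y$-definable partial function. There is $m$ such that $F([u,v]^n)$ has at most $m$ convex components for all $u,v$. Choose $u,v\in B$ with $\sigma^i\bar b\in[u,v]^n$ for $0\le i\le m$. The sequence $\sigma^iz$ is monotonic, so for some $i$ the points $\sigma^iz$ and $\sigma^{i+1}z$ lie in one component. Applying $\sigma^{-i}$, we see that the interval between $z$ and $\sigma z$ lies in $F([\sigma^{-i}u,\sigma^{-i}v]^n)\subseteq A$.

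Thus $\sigma$ preserves the cut in $A$ of any $y\in M\setminus A$, and we could add $y$ to $Y$. So $A=M$.
\end{Proof}

\begin{Lemma}\label{generate} Let $M$ be rigid and let $U$ be an open interval of $M$. If $y\in M$ is linked to a point of $U$, then $y\in\dcl(U)$.
\end{Lemma}

\begin{Proof} Suppose not. Let $H\supseteq U$ be a maximal definably closed subset of $M$ omitting $y$. By exchange, $M=\dcl(Hy)$. There is an $M$-definable bijection from a subinterval of $U$ onto an interval around $y$. Writing its parameters as $H$-definable functions of $y$, we place it in an $H$-definable family of bijections $\lambda_z$ onto intervals $(\alpha(z),\beta(z))$, for $z$ near $y$. As $y\notin H$, the functions $\alpha$ and $\beta$ are continuous at $y$. So $y\in\lambda_z(U)$ for all $z\in M$ close to $y$, and no such $z$ can be in $H$. Thus some $z\ne y$ in $M$ has the same type as $y$ over $H$. Since $M=\dcl(Hz)$, there is an automorphism sending $y$ to $z$.
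\end{Proof}

\begin{Corollary}\label{extend} Let $M$ be rigid and let $h$ be an $M$-definable elementary map on an interval $W$ of $M$ contained in a class $E$. Then $h$ extends to an elementary permutation of $E\cap M$. If this permutation maps some convex set containing $W$ onto itself, then $h$ is the identity.
\end{Corollary}

\begin{Proof} On a subinterval $h$ is a link. By Lemmas \ref{classes} and \ref{generate}, both $W$ and $h(W)$ have definable closure $(E\cap M)\cup k$. Now apply Lemma \ref{convex}.
\end{Proof}

We need two ways of building models.

\begin{itemize}
\item (generic points) Let $P$ be a countable model and $I$ an interval with endpoints in $P$. A {\em box} is a product of closed subintervals of $I$ with endpoints in $P$. A family of boxes of one dimension is {\em dense} if every box of that dimension contains a member. Given countably many dense families, Mycielski's binary tree argument gives $\cont$ {\em generic} points of $I$: each tuple of distinct ones is interior to a member of each family of its dimension. We always require that a $P$-definable set contain or miss a suitable box, that a $P$-definable function be bounded on one, and that two such functions agree on one or be separated there by an element of $P$. Then, for any set $X$ of generic points, $P$ is dense in $\dcl(PX)$, which is therefore a model.

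\item (points of a group-interval) Suppose $k$ is a model, $I$ is an $\emptyset$-definable interval with definable choice, and $X\subseteq I$. Then $\dcl(X)$ is a model. Indeed, any $y\in\dcl(X)\setminus k$ is interior to $f(I^n)$ for some $\emptyset$-definable $f$. Definable choice then gives points of $\dcl(X)$ in every $X$-definable interval with endpoint $y$.
\end{itemize}

\section{The dichotomy}

\begin{Theorem}\label{main} Let $T$ be a complete o-minimal theory in a countable language. Exactly one of the following holds.
\begin{enumerate}[(i)]
\item The rigid models of $T$ are precisely its Archimedean models.
\item $T$ has a non-Archimedean rigid model in every cardinality $\kappa\ge\cont$.
\end{enumerate}
\end{Theorem}

An Archimedean model has size at most $\cont$, and one exists only if $k$ is a model. In that case generic points over $k$ give Archimedean models of all sizes from $\aleph_0$ to $\cont$. So the theorem has the following consequence.

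\begin{Corollary}\label{spectrum} If $T$ has a rigid model of cardinality greater than $\cont$, then it has one in every cardinality $\kappa\ge\cont$. If $k$ is a model, for example if $T$ has definable Skolem functions, then $T$ has rigid models either in exactly the infinite cardinalities $\kappa\le\cont$ or in all infinite cardinalities.
\end{Corollary}

We will see that non-Archimedean rigid models have three sources. One is a definable field. Here are the other two.

\begin{Definition} A type is {\em free} if its realizations do not all lie in one class.

An $\emptyset$-definable group-interval is {\em compressible} if it contains some $s>0$ in $k$ with $\emptyset$-definable increasing additive maps $\delta_0,\delta_1,\dots:[0,s]\to[0,s]$ such that $n\delta_0(s)<s$ for all $n$, and the points $\delta_i(s)$ are coinitial among the positive elements of $k$.
\end{Definition}

Theorem \ref{main} rests on four propositions, proved in the next four sections.

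\begin{Proposition}\label{isolated} If $T$ has a rigid model, then every isolated type is free.
\end{Proposition}

\begin{Proposition}\label{free} If a rigid model of $T$ realizes a free type, then $T$ has a non-Archimedean rigid model in every cardinality $\kappa\ge\cont$.
\end{Proposition}

\begin{Proposition}\label{field} If $k$ is a model and defines a real closed field on an interval, then $T$ has a non-Archimedean rigid model in every infinite cardinality.
\end{Proposition}

\begin{Proposition}\label{linear} Suppose $k$ is a model and $I$ is an $\emptyset$-definable linear group-interval.
\begin{enumerate}[(a)]
\item Suppose $M$ is rigid and every $\emptyset$-definable neighborhood of $0$ contains an interval of $M$ disjoint from $k$. Then $I$ is compressible.
\item If $I$ is compressible, then $T$ has a non-Archimedean rigid model in every infinite cardinality.
\end{enumerate}
\end{Proposition}

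\proofof{Theorem \ref{main} from Propositions \ref{isolated}--\ref{linear}}

Let $M$ be rigid and non-Archimedean. We must prove (ii). By Proposition \ref{free}, we may assume that $M$ realizes no free type. Then there are no isolated types by Proposition \ref{isolated}, so $k$ is a model.

Let $J$ be an open interval of $M$ disjoint from $k$, and let $y\in J$. The class $[y]$ contains all of $\tp(y)$. So $y$ is nontrivial and, by compactness, $[y]$ contains an $\emptyset$-definable interval. Hence it contains an $\emptyset$-definable group-interval $I$. By Proposition \ref{field}, we may assume that $I$ is linear.

Let $U\subseteq I$ be an $\emptyset$-definable neighborhood of $0$. By Lemma \ref{generate}, $y=f(\bar u)$ for some $\emptyset$-definable $f$ and $\bar u\in U^n$. Definable choice gives an $\emptyset$-definable right inverse of $f$ near $y$. One of its coordinates is continuous and strictly monotonic near $y$, so it maps a subinterval of $J$ onto an interval of $U$ disjoint from $k$. Now Proposition \ref{linear} applies.\qed

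\begin{Corollary}\label{groups} Suppose $T$ expands the theory of an ordered group. If $k=\{0\}$, then $T$ has no rigid model. Otherwise $T$ has a non-Archimedean rigid model if and only if it defines a real closed field on an interval, or some interval $[-e,e]$ with $e\in k$ is compressible. In that case it has one in every infinite cardinality.
\end{Corollary}

\begin{Proof} Translations link all points, so no type is free. If $k=\{0\}$, the positive elements form an isolated type. Otherwise $k$ is a model, and in the proof above we can take $I=[-e,e]$.
\end{Proof}

For example, consider ordered vector spaces over a countable ordered division ring $D$, with one positive constant. If $D$ is Archimedean, the rigid models stop at the continuum. If not, they exist in every infinite cardinality.

\section{Isolated types}

We start with a remark on germs. Suppose a definable function $f$ has only finitely many conjugate germs over $A$, on one side of an $A$-definable point or at $\pm\infty$. Then its germ is that of an $A$-definable function. Indeed, two conjugate parameter tuples $\bar c$ and $\bar c'$, independent over $A$, give the same germ. For $x$ close enough to the point, their common value lies in $\dcl(Ax\bar c)\cap\dcl(Ax\bar c')=\dcl(Ax)$.

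\proofof{Proposition \ref{isolated}}

Suppose $M$ is rigid and $J$ is an isolated type contained in one class. Then $J$ is an open interval of nontrivial points. Fix a prime model $P\prec M$ and a group-interval $I\subseteq J$ defined over $P$. Every elementary permutation of the part of this class in $M$ preserves the convex set $J\cap M$. So, by Corollary \ref{extend}, we get a contradiction once we find a {\em symmetry}: a $P$-definable elementary map, other than the identity, on a subinterval of $J$.

\case{1} A real closed field is definable on a subinterval of $I$.

We may take it to be $R_{\bar d}$ with $\bar d\in P$. The type $q$ of $\bar d$ is isolated. For $\bar d'\models q$, the fields $R_{\bar d'}$ and $R_{\bar d}$ lie in one class, and each is in definable bijection with any of its open subintervals. So there is a unique definable isomorphism between them. By compactness these isomorphisms are uniformly definable, and identifying along them gives a field $R$ interpreted without parameters. The $\emptyset$-definable relations make $R$ an o-minimal field. Hence every nonempty $\emptyset$-definable subset of $R^n$ has an $\emptyset$-definable point.

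Given a formula $\phi$, consider the set of $\bar r\in R^n$ whose copy in $R_{\bar d'}$ satisfies $\phi$ for some, but not all, $\bar d'\models q$. As $q$ is complete, this set has no $\emptyset$-definable point, so it is empty. Thus all our isomorphisms are elementary. Choosing $\bar d'\in P$ so that $R_{\bar d'}$ has a different zero, we get a symmetry.

\case{2} $I$ is linear, and a $P$-definable strictly monotonic map sends an end segment of $J$ into $I$.

Say it is the left end. After a translation and perhaps a reflection, we can identify an initial segment of $J$ with an interval $(0,r)$ of $I$. Let $h$ be doubling in these coordinates. Semilinear sets are cones near $0$, so $h$ preserves each formula on some initial segment of $J$. The conjugates of $h$ lie in one definable family, so they have finitely many germs at the left end. By the remark, $h$ agrees there with an $\emptyset$-definable map $g$, which must be defined on all of $J$. For each formula, the set of $x\in J$ such that $g$ preserves it on the part of $J$ below $x$ is nonempty and $\emptyset$-definable. So this set is $J$, and $g$ is a symmetry.

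\case{3} $I$ is linear and Case 2 does not hold.

Write $y\gg P$ if $y\in J$ lies above $J\cap P$. Since we are not in Case 2, $\dcl(Py)\cap I\subseteq P$ for such $y$. Also no element of $\dcl(P\cup I)$ is $\gg P$. Otherwise a $P$-definable image of $I^n$ would contain a final segment of $J$, and definable choice would put us in Case 2. So all $y\gg P$ have the same type over $P\cup I$.

Fix $y\gg P$ and an increasing link from $0$ to $y$. Its conjugates over $Py$ differ from it by a definable family of semilinear maps, so they have finitely many right germs at $0$. By the remark, there is a $P$-definable $\lambda$ such that $\lambda(y,\cdot)$ is an increasing bijection from some $(0,\rho)\subseteq I$ onto an interval $U_y\subseteq J$ with left endpoint $y$. We can take $\rho\in\dcl(Py)$, so $\rho\in P$. The same holds for every $z\gg P$, and
$$h_z:\lambda(y,u)\mapsto\lambda(z,u)$$
is an elementary map on $U_y$. For fixed $u$, the value $\lambda(z,u)>z$ is continuous and strictly increasing in $z\gg P$.

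As $J$ is a single type, compactness gives a conjugate $P'$ of $P$ with all of $J\cap P'$ above $J\cap P$. Let $I'$ be the corresponding conjugate of $I$, and take $y$ to be its zero.

Suppose $U_y$ meets $P'$. In the coordinates of $I'$, semilinearity gives an interval $W\subseteq U_y$ with endpoints in $P'$ and a scalar $a>0$ such that $h_z(x)=x+az$ for all $x\in W$ and all sufficiently small $z>0$. So all sufficiently small positive translations are elementary on $W$. Along any segment $\bar x+s$ in $W^n$, the truth value of a formula is then locally constant, and so constant by o-minimality. Thus translation by a small positive element of $P'$ is elementary on a subinterval of $W$. Conjugating back to $P$ gives a symmetry.

Now interchange $P$ with $P'$ and left with right. We get a definable bijection from an interval $(-\rho',0)$ of $I'$, with $\rho'\in P'$, onto an interval $U'$ whose right endpoint is the zero of $I$. If $U'$ meets $P$, we again get a symmetry.

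If neither happens, reflection in $I'$ sends $U_y$ into $(-\rho',0)$. Composing, we get a definable injection of $(0,\rho)$ into $U'$, which is shorter than every positive element of $P\cap I$. But the injections $(0,\rho)\to I$ in a $P$-definable family have boundedly many affine pieces and finitely many slopes. So the diameters of their images have a positive lower bound, which can be taken in $P$. This is a contradiction.\qed

\section{Free types}

Let $M$ be rigid and let $p$ be a free type realized in $M$. If $x\models p$, the class $[x]$ is not invariant under ${\rm Aut}(\U)$. So it contains no point of $k$ and no entire type. The {\em galaxy} $\g(x)$ is the largest convex subset of $[x]$ containing $x$, and it lies in $p$. If $x$ is trivial, then $\g(x)=\{x\}$. Otherwise $\g(x)$ contains a group-interval around $x$.

\begin{Lemma}\label{galaxies}
\begin{enumerate}[(a)]
\item Every galaxy in $[x]$ contains a point of $\dcl(x)$.
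\item If $Y<Z$ are small sets of galaxies of $p$ and $A$ is small, there is a galaxy of $p$ between $Y$ and $Z$ whose class misses $A$.
\end{enumerate}
\end{Lemma}

\begin{Proof} (a) Any $y\in[x]\setminus\dcl(x)$ lies in an $x$-definable interval contained in $[x]$. This interval does not contain all of $\tp(y)$, so one of its endpoints realizes $\tp(y)$. That endpoint is in $\dcl(x)\setminus k$, hence in $[x]$, hence in $\g(y)$.

(b) By homogeneity there is no first or last galaxy. By compactness, it suffices to show that an interval joining two galaxies of $p$ is not covered by finitely many definable sets, each contained in one class. If $p$ is trivial, such sets are finite in $p$. If not, classes are open, so o-minimality would put the whole interval in one class.
\end{Proof}

The $\emptyset$-definable maps $p\to p$ are increasing bijections and permute the galaxies. Let $G$ be the countable group of permutations they induce. By homogeneity, an element of $G$ that fixes or raises one galaxy does the same to all. So $G$ acts freely and has a two-sided invariant order, with $g>1$ if and only if $g\g>\g$. By Lemma \ref{galaxies}(a), the galaxies of $p$ in one class form an orbit.

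Let $\Gamma$ be the set of $g\in G$ such that, for every $y\in p\cap M$, some elementary permutation of $[y]\cap M$ sends $\g(y)$ to $g\g(y)$. Replacing $y$ by its translates shows that $\Gamma$ is closed under conjugation.

We first find a countable substitute for the classes of $M$. The argument develops the diagonalization against definable maps in \cite{ms}.

\begin{Lemma}\label{small} Let $x\models p$. There is a countable model containing $x$ whose intersection $E$ with $[x]$ has the following property. If $\sigma$ is an elementary permutation of $E$ and $\sigma\g(x)=g\g(x)$, then $g\in\Gamma$; and if $g=1$, then $\sigma$ is the identity.
\end{Lemma}

\begin{Proof} For trivial $p$ we have $E=\dcl(x)\setminus k$ and $\Gamma=G$, and the claim is clear. Otherwise we may assume $x\in M$. Let $P\prec M$ be prime over $x$, and let $I$ be a group-interval around $x$ defined over a tuple $\bar d$ from $I\cap P$ that includes $x$. By atomicity and definable choice, every $u\in I\cap P$ is $f_u(\bar d)$ for some $\emptyset$-definable $f_u$. Take generic points $b_0,b_1,\dots$ of $I$ over $P$, and let $E=[x]\cap\dcl(P,b_0,b_1,\dots)$.

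Given $\sigma$, write $\sigma\bar d=F(\bar b)$ with $F$ a $P$-definable function and $\bar b$ a finite tuple of the $b_i$. Choose $b_n$ not in $\bar b$. Enlarging $\bar b$, but not by $b_n$, write $\sigma b_n=H(\bar b,b_n)$ with $H$ also $P$-definable. Call a box {\em bad} if, for some $u\in I\cap P$, the equivalence
$$y<u\iff H(\bar v,y)<f_u(F(\bar v))$$
fails or is undefined at all of its points $(\bar v,y)$. The boxes that are bad or have no bad subbox form a dense family, and we include these countably many families in the choice of the $b_i$. The equivalence holds at $(\bar b,b_n)$ for every $u$. So this point is interior to a box $B\times W$ with no bad subbox.

Shrinking the box, we may assume that $F$ and $H$ are continuous on it and that $H$ takes values in $g\g(x)$. We may also assume that all values of $F$ realize $\tp(\bar d)$. This is because $\tp(\bar d/x)$ is isolated, and $\sigma x$ is interior to an interval of $p$ with endpoints in $P$. Each $f_u\circ F$ is then continuous on $B$. For $u\in P$ interior to $W$ we get
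$$H(\bar v,u)=f_u(F(\bar v))\quad\hbox{for all }\bar v\in B,$$
since otherwise there would be a bad subbox on one side of $u$. In particular, $H(\bar b,u)=\sigma u$.

For $\bar v\in B$ with coordinates in $P$, the $P$-definable map $h=H(\bar v,\cdot)$ is therefore elementary on the points of $P$ interior to $W$, and hence on the whole interior. For any $y\in p\cap M$, embed $P$ in $M$ with $x\mapsto y$ and apply Corollary \ref{extend} to the image of $h$. This shows that $g\in\Gamma$.

If $g=1$, the same corollary shows that each such $h$ is the identity. Then $\sigma$ fixes the points of $P$ interior to $W$. By Lemma \ref{generate} and $P\prec M$, these generate $[x]\cap P$. By density $\sigma$ also fixes the $b_i$, so it is the identity.
\end{Proof}

The next lemma transfers rigidity from the galaxies of $M$ to any sufficiently saturated set of galaxies.

\begin{Lemma}\label{saturated} Let $S'$ be a $G$-invariant set of galaxies of $p$ in which any two countable subsets $Y<Z$, possibly empty, are separated by a member of $S'$. Let $\sigma'$ be an order automorphism of $S'$ that commutes with $G$ and satisfies $\sigma's\in\Gamma s$ for all $s$. Then $\sigma'$ is the identity.
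\end{Lemma}

\begin{Proof} Let $S$ be the set of galaxies of $p$ that meet $M$, and well-order its orbits. For $s\in S$ we define orbits $O_\beta(s)$ by recursion, stopping when we reach $Gs$. Let $A_\beta(s)=\bigcup_{\xi<\beta}O_\xi(s)$. Let $L_\beta(s)$ be the stabilizer in $G$ of the cut of $s$ in $A_\beta(s)$. Let $O_\beta(s)$ be the first orbit that meets the convex hull of $L_\beta(s)s$.

If $O_\beta(s)\ne Gs$, then $O_\beta(s)$ separates $s$ from one of its $L_\beta(s)$-translates, so $L_{\beta+1}(s)\subsetneq L_\beta(s)$. As $G$ is countable, we stop at a countable stage. Let $A(s)$ be the union of the orbits preceding $Gs$. The sequence of orbits depends only on $Gs$. If $r\in O_\beta(s)$ lies in the hull of $L_\beta(s)s$, then induction gives $O_\xi(r)=O_\xi(s)$ for $\xi\le\beta$. Thus $A(r)=A_\beta(s)$.

By recursion on the length of the sequence, we can now define a $G$-equivariant $\phi:S\to S'$ that is strictly increasing on each set $A(s)\cup Gs$. At each step we only have to fill one cut in the countable set $\phi(A(s))$. We may start by sending a point of the first orbit to any prescribed point of $S'$.

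Define $\gamma_s\in\Gamma$ by $\sigma'\phi(s)=\gamma_s\phi(s)$, and put $\sigma s=\gamma_ss$. Then $\sigma$ commutes with $G$, permutes each orbit, and is increasing on each $A(s)\cup Gs$. We check that it is increasing on $S$.

Let $s<t$. If the sequence of one is an initial segment of that of the other, we are done. Otherwise let $\beta$ be the first place where they differ, and put $A=A_\beta(s)=A_\beta(t)$. We are done if a point of $A$ separates $s$ and $t$. So suppose they make the same cut $C$ in $A$, with stabilizer $L$. The hulls of $Ls$ and $Lt$ are distinct, so $\ell s<t$ for all $\ell\in L$. Since $\gamma_sC=\sigma C=\gamma_tC$, we have $\gamma_t^{-1}\gamma_s\in L$. Hence $\sigma s<\sigma t$.

For each class meeting $p\cap M$, the definition of $\Gamma$ gives an elementary permutation of its part in $M$ that acts on its galaxies in $p$ as $\sigma$ does. Take the union of these maps and the identity on the rest of $M$. The result preserves each type. By Lemma \ref{galaxies}(a), any type in which it moves points is an $\emptyset$-definable image of $p$, so the result is increasing. By Lemma \ref{classes}(c), it is an automorphism of $M$. Thus every $\gamma_s$ is $1$, and $\sigma'$ fixes the prescribed point.
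\end{Proof}

\proofof{Proposition \ref{free}}

Call two types equivalent if an $\emptyset$-definable function maps one onto the other. Choose representatives for the isolated types and for one free type realized in $M$, with no two equivalent. All are realized in $M$, and all are free by Proposition \ref{isolated}. By Lemma \ref{galaxies}(a), no class meets two of them. We do the following for each representative $p$.

Using Lemma \ref{galaxies}(b) in $\omega_1$ rounds, choose a set $S'$ of $\cont$ galaxies as in Lemma \ref{saturated}. Choose one galaxy from each of its orbits, and call these the {\em roots}.

Next we give the orbits distinct order invariants, using Shelah's method of coding by stationary sets. Make each root the root of a tree of height $\omega$. To each node $t$ assign a regular uncountable $\lambda_t\le\kappa$ and a stationary set $S_t\subseteq\lambda_t$ of nonzero limit ordinals, so that distinct nodes with the same cardinal get disjoint sets. There are $\kappa$ such pairs available, so we can reserve $\kappa$ for each level. The children of $t$ are indexed by $\lambda_t$. If $t$ itself has an index lying in the set assigned to its parent, we put further children in front of these, in order type the reverse of $\omega_1$. For one root we put $\kappa$ further children in front. Order each tree so that a node lies above its descendants, and the subtrees of distinct children compare as the children do.

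The left side of $t$ now has cofinality $\lambda_t$. For limit $\alpha<\lambda_t$, the set of points above all children of index less than $\alpha$ has coinitiality $\omega_1$ if $\alpha\in S_t$, and $\omega$ otherwise. Two continuous cofinal sequences of cuts agree on a club. So distinct nodes have no isomorphic left neighborhoods.

By Lemma \ref{galaxies}(b), we can realize the other nodes of each tree by galaxies from new and distinct classes, in the given order, in the cut of $S'$ immediately below the root. Let $S''$ be the set of all $G$-translates of nodes. It is obtained from $S'$ by replacing each point with a convex copy of one of the trees. So it is dense without endpoints and has size $\kappa$, and every order automorphism of $S''$ preserves each orbit.

For each node choose a point $y$ in it, and let $E_y$ be a conjugate of the set $E$ of Lemma \ref{small} under an automorphism sending $x$ to $y$. Let $N$ be the union of $k$ and all the $E_y$, for all representatives $p$. By Lemma \ref{classes}(a), $N$ is definably closed. It realizes every isolated type, so each interval with endpoints in $k\cup\{\pm\infty\}$ meets $N$. In each type that $N$ realizes, its galaxies are densely ordered without endpoints. Each nontrivial galaxy meets $N$ in a dense order. Hence $N$ is a model. It is non-Archimedean and has size $\kappa$.

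An automorphism $\sigma$ of $N$ acts on $S''$, so it preserves each orbit. In particular it preserves $S'$ and each $E_y$. By Lemma \ref{small} and the invariance of $\Gamma$ under conjugation, $\sigma s\in\Gamma s$ for all $s\in S'$. By Lemma \ref{saturated}, $\sigma$ fixes $S'$ pointwise. So it preserves each tree. As a tree meets each orbit at most once, $\sigma$ fixes every node. By Lemma \ref{small} again, $\sigma$ is the identity.\qed

\section{Fields}

Let $R$ be the field in Proposition \ref{field}. Any model of the structure induced on $R$ generates a model of $T$ of the same size, with no new points in $R$. Automorphisms of this model are determined by their action on $R$. So we may assume that $T$ expands the theory of real closed fields.

Let $\H$ be the countable ordered field of germs at $+\infty$ of $\emptyset$-definable functions. Differentiation is continuous on $\H$, and likewise on germs definable over a model. Indeed, if $\theta>0$ is decreasing and $|g(x)|<\theta(x+1)/2$ for large $x$, then the mean value theorem gives $|g'|<\theta$.

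We construct a limit of germs whose derivatives at distinct points are as independent as possible. The idea comes from Le Gal's strongly transcendental functions \cite{lg}. Write
$$J^rg(u_1,\dots,u_n)=\big(u_i,g(u_i),g'(u_i),\dots,g^{(r)}(u_i)\big)_{1\le i\le n}.$$

\begin{Lemma}\label{jets} Let $Z\subseteq\U^{n(r+2)}$ be $\emptyset$-definable of dimension less than $n(r+1)$, and let $\ell\in\H$ tend to $+\infty$. Every interval of $\H$ has a subinterval $V$, with some $\eta>0$ in $\H$, such that the following holds for each $g\in V$ and all large $x$. If $x\le u_i\le\ell(x)$ and $|u_i-u_j|\ge1/\ell(x)$ for $i\ne j$, then $J^rg(\bar u)$ has distance at least $\eta(x)$ from $Z$.
\end{Lemma}

\begin{Proof} We may assume $Z$ is closed. Let $g_0$ be interior to the given interval, put $d=n(r+1)$, and consider
$$g_{\bar c}=g_0+\epsilon\cdot(c_0+c_1x+\dots+c_{d-1}x^{d-1}).$$
Here $\epsilon>0$ is a germ so small that $g_{\bar c}$ stays interior to the interval for $\bar c\in[0,1]^d$. For large distinct $u_i$, Hermite interpolation shows that $(\bar u,\bar c)\mapsto J^rg_{\bar c}(\bar u)$ is injective. So the $\bar c$ for which some $J^rg_{\bar c}(\bar u)$ lies in $Z$ form a set of dimension less than $d$. Choose $\bar c\in[0,1]^d$ outside it, with coordinates in $k$.

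For each large $x$, the tuples $\bar u$ in the statement form a closed bounded set. So the distance from $J^rg_{\bar c}(\bar u)$ to $Z$ is at least $2\eta(x)$ for some positive germ $\eta$, which we may take to be decreasing. By continuity of differentiation, a small interval around $g_{\bar c}$ works.
\end{Proof}

Choose nested closed intervals of $\H$, with lengths tending to $0$, that meet all of the countably many requirements of Lemma \ref{jets}. Choose $f_m$ in the $m$th interval. Call an element $u>k$ of a model $N$ {\em dominant} if $\dcl(u)$ is cofinal in $N$. For dominant $u$, each sequence $(f_m^{(j)}(u))_m$ is Cauchy in $N$. We write $f^{(j)}(u)$ for its limit, if there is one. By Lemma \ref{jets}:

\begin{enumerate}
\item[$(*)$] If $u_1,\dots,u_n$ are distinct and dominant and the limits exist, then $J^rf(\bar u)$ has dimension at least $n(r+1)$ over $\emptyset$.
\end{enumerate}

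\proofof{Proposition \ref{field}}

Let $C$ be a model of size $\kappa$, let $a>C$, and let $K=\dcl(Ca)$. We identify $K$ with the field of germs of $C$-definable functions, with derivation $\partial$.

The element $a$ is dominant in $K$. To see this, write $y\in K$ as $F(\bar c,a)$ with $\bar c\in C$ independent. Then $F$ is continuous on an open $\emptyset$-definable cell containing the ball of radius $1/a$ around $(\bar c,a)$. The tuples $\bar c'$ with this last property and $|\bar c'|\le a$ form a closed bounded set. The maximum of $|F(\bar c',a)|$ on it lies in $\dcl(a)$ and bounds $|y|$.

Continuous definable functions on closed bounded intervals are uniformly continuous. So a model is dense in the extension generated by the limit of a Cauchy sequence. Iterating, we get a model $\hat K$ in which $K$ is dense and all Cauchy sequences converge. Extend $\partial$ to $\hat K$ by continuity. The chain rule for $C$-definable $C^1$ functions persists, and for dominant $u$ we get $\partial f^{(j)}(u)=f^{(j+1)}(u)\,\partial u$.

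Moreover $\partial u\ne0$. Indeed, $u>C$, so we can fix $v\in K$ with $C<v<u$. Every $w>v$ in $K$ has $\partial w\ge\partial v/2>0$, because the germ $w-v/2$ tends to $+\infty$.

Let $\vartriangleleft$ well-order $C$, and put
$$S=\{a\}\cup\{a^2+c:c\in C\}\cup\{a^3+ca+c':c\vartriangleleft c'\}.$$
The elements of $S$ are dominant. Let $N=\dcl(K\cup\{f(u):u\in S\})\subseteq\hat K$. This is a non-Archimedean model of size $\kappa$.

We claim that $S$ is the set of all dominant $u\in N$ with $f(u)\in N$. Suppose $u\notin S$ is another one. Choose $\bar c\in C$ and distinct $u_1,\dots,u_{n-1}\in S\cap\dcl(\bar ca)$ such that $u$ and $f(u)$ lie in $F_0$, where
$$F_j=\dcl\big(\bar c,\ a,\ f^{(i)}(u_l):i\le j,\ l<n\big).$$
By the chain rule, $\partial F_j\subseteq F_{j+1}$. Since $f^{(j+1)}(u)=\partial f^{(j)}(u)/\partial u$, induction gives $f^{(j)}(u)\in F_j$. So $J^rf(u_1,\dots,u_{n-1},u)$ has dimension at most $|\bar c|+1+(n-1)(r+1)$. For $r>|\bar c|$ this contradicts $(*)$.

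Thus every automorphism $\sigma$ of $N$ preserves $S$. The three parts of $S$ are the classes of the relation $1/2<u/v<2$, so $\sigma$ preserves each part. Hence $\sigma a=a$, $\sigma C=C$, and $\sigma$ preserves $\vartriangleleft$. So $\sigma$ fixes the dense subset $K$ pointwise, and is the identity.\qed

\section{Vector spaces}

Let $I=[-e,e]$ be as in Proposition \ref{linear}. Suppose $t\in k$ and $0<nt<e$ for all $n\ge1$. Let $B_t$ be the convex hull of $\mathbb Zt$. Let $O_t$ be the set of scalars that are bounded by an integer and whose multiplication is definable on $[0,t]$. Since a definable family has finitely many slopes, these multiplications are $\emptyset$-definable. So $O_t$ is a countable ring that contains $\mathbb Q$ and acts on $B_t$.

\proofof{Proposition \ref{linear}(a)}

First, $k$ is coinitial among the positive elements of $I\cap M$. Otherwise, since semilinear sets are cones near $0$, doubling would be a nontrivial elementary permutation of the convex set of elements infinitesimal over $k$. This contradicts Lemma \ref{convex}.

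Next, no neighborhood of $0$ in $M$ is an Archimedean group-interval, since the rational multiples of an element of $k$ would be dense in it. So for every $s>0$ in $I\cap M$ there is $t\in k$ with $0<nt<s$ for all $n\ge1$. Choose such a $t$, and $b\in M$, with $b+B_t\subseteq I$ disjoint from $k$. It suffices to show that the convex subgroup
$$\Delta=\{x\in I\cap M:|x|<\nu t\hbox{ for all positive }\nu\in O_t\}$$
is zero. For then the positive elements of $O_tt$ are coinitial, $O_t$ contains a positive infinitesimal, and $I$ is compressible.

By Lemma \ref{convex}, it is enough to show that $\tp(\bar x+s)=\tp(\bar x)$ for all tuples $\bar x$ from $b+\Delta$ and all $s\in\Delta$. This is clear for single points. Assume it for tuples of the length of $\bar x$. To add one more coordinate, we only need to show that $f(\bar x+s)=f(\bar x)+s$ whenever $f$ is $\emptyset$-definable and $f(\bar x)\in b+\Delta$.

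The map $s\mapsto f(\bar x+s)$ is piecewise affine on $\Delta$. Whether it is affine near $s$ depends only on $\tp(\bar x+s)$, so it has no break points. Thus $f(\bar x+s)=f(\bar x)+s+\mu s$ for some scalar $\mu$. Suppose $\mu\ne0$ and $\Delta\ne0$.

We claim that $\mu\Delta\supseteq\Delta$. Convex subgroups are nested, so we may assume $\mu\Delta\subseteq\Delta$. By o-minimality, multiplication by $\mu$ is then definable, with values in $[-t,t]$, on an interval extending beyond $\Delta$. So $|\mu|\nu\in O_t$ for some positive $\nu\in O_t$. If $x\in\Delta$, then $|x|<|\mu|\nu\nu't$ for all positive $\nu'\in O_t$. Hence $\mu^{-1}x\in\Delta$, proving the claim.

So there is $s\in\Delta$ with $\mu s=x_1-f(\bar x)$, that is, $f(\bar x+s)=x_1+s$. By the induction hypothesis this equation holds for every $s\in\Delta$. Thus $\mu=0$, a contradiction.\qed

For part (b) we make a system of four subspaces invariant by adjoining generic limits. This adapts Corner's method of prescribing endomorphism rings \cite{co}.

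\proofof{Proposition \ref{linear}(b)}

Put $t=\delta_0(s)$, $B=B_t$ and $O=O_t$. Then $O$ contains a positive infinitesimal, and the positive elements of $Ot$ are coinitial in $k$.

Let $D$ be the countable division ring of scalars whose multiplication is $\emptyset$-definable near $0$, and let $Z$ be its center. For each $d\in D$ there is a positive $\nu\in O$ with $d\nu\in O$. So $O$ generates $D$, and its positive elements are coinitial in $D$. If $z\in Z$ is bounded by an integer, then $z\in O$, since $zx$ is defined by $\nu(zx)=(z\nu)x$. Near an independent tuple from $I$, an $\emptyset$-definable function into $I$ is affine, with coefficients in $D$ and constant term in the $D$-span of $I\cap k$.

We compute in the ordered $D$-space $V$ obtained from the convex hull of $Dt$ by factoring out the elements smaller in absolute value than all positive elements of $Dt$. Let $V_0\subseteq V$ be the countable subspace coming from the $D$-span of $I\cap k$.

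Write $v\ll t$ if $nv<t$ for all $n\ge1$. For $\alpha<\kappa$ choose $e_\alpha\ll t$ in $I$, above every $v\ll t$ in the $D$-span of $I\cap k$ and the earlier $e_\beta$. If $\nu\in O$ is a positive infinitesimal, then $e_\alpha$ has distance more than $\nu t$ from this span. So the $e_\alpha$ are linearly independent over $V_0$ in $V$. The ordered space spanned over $V_0$ by $n$ of them depends, up to isomorphism, only on $n$. Put
$$W=V_0\oplus\bigoplus_\alpha De_\alpha,\qquad K_0=Zt\oplus\bigoplus_\alpha Ze_\alpha.$$
Choose $Z$-subspaces $K_1,\dots,K_4$ of $K_0$ preserved only by scalars. For $0\le j\le4$, choose a basis $X_j$ of $K_j$ consisting of $(Z\cap O)$-combinations of $t$ and the $e_\alpha$, with $X_0=\{t\}\cup\{e_\alpha:\alpha<\kappa\}$. Each $X_j$ is linearly independent over $D$.

A {\em form} is a map $O^5\to W$ given by a finite sum
$$w(\bar x)=w_0+\sum_{j\le4}\ \sum_{v\in X_j}d_{jv}x_jv,\qquad w_0\in W,\ d_{jv}\in D.$$
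Consider the continuous maps $Q=x_jw-w'$, where $w$ and $w'$ are forms. Up to renaming the $e_\alpha$ in order, there are only countably many. By nesting boxes, choose a Cauchy sequence $\bar a_m\in O^5$, with coordinates bounded by $1$, such that:

\begin{enumerate}
\item[$(**)$] If $Q(\bar a_m)\to0$, then $Q$ vanishes on a nonempty open subset of $O^5$.
\end{enumerate}

For $v\in X_j$, choose by saturation $y_{jv}\in B$ such that $a_{m,j}v\to y_{jv}$ in $V$. Let $N$ be the definable closure of all the $e_\alpha$ and $y_{jv}$. It is a model of size $\kappa$. It is non-Archimedean, because an interval around $e_0$ misses $k$. Each $y\in N\cap B$ is an affine function of an independent tuple of these generators. So in $V$ it is the limit of $w(\bar a_m)$ for the corresponding form $w$.

Suppose $Q$ vanishes on an open set containing $\bar c+(\delta O)^5$, where $0<\delta\in O$. Substituting $\bar c+q\bar x$ with $q\in\mathbb Q$, we see that each homogeneous part of $Q(\bar c+\bar x)$ vanishes on $(\delta O)^5$. We use this twice.

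First, suppose $y\in N\cap B$ is zero in $V$. By $(**)$ and the independence of each $X_j$, all coefficients $d_{jv}$ of its form vanish, and then $w_0=0$. So the affine function giving $y$ is constant. Hence $y\in k$, and $y=0$. Thus $N\cap B$ embeds in $V$.

Second, let $\sigma$ be an automorphism of $N$. It preserves $N\cap B$ and is $O$-linear and continuous there. Fix $v\in X_j$, and let $w$ and $w'$ be forms for $\sigma v$ and $\sigma y_{jv}$. Since $a_{m,j}\sigma v\to\sigma y_{jv}$, we can apply $(**)$ to $x_jw-w'$. The vanishing of the quadratic part shows that $w$ is constant, so $\sigma v=w_0$. The vanishing of the linear part gives
$$xw_0=\sum_{u\in X_j}d'_{ju}xu\qquad\hbox{for all }x\in\delta O.$$
So $w_0=\sum c_uu$, where $xc_u=d'_{ju}x$ for all $x\in\delta O$. Taking $x=\delta$ and then $x=\delta z$ shows that $zc_u=c_uz$ for all $z\in O$. Hence $c_u\in Z$, and $\sigma v\in K_j$.

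It follows that $\sigma$ induces a $Z$-linear map of $K_0$ preserving $K_1,\dots,K_4$. This map is a scalar and fixes $t$, so it is the identity. Thus $\sigma$ fixes each $e_\alpha$. By continuity it fixes each $y_{jv}$, so $N$ is rigid.\qed

\section{Remarks and Questions}

\begin{enumerate}
\item Corollary \ref{spectrum} applies to the elementary diagram of any countable o-minimal structure $M$. So the elementary extensions $N$ with ${\rm Aut}(N/M)$ trivial occur either in exactly the infinite cardinalities up to $\cont$, or in all infinite cardinalities.

\item When $k$ is not a model, we have shown that $T$ has either no rigid model or rigid models in all cardinalities $\kappa\ge\cont$. We have not determined what happens below the continuum in this case. Dense linear orders show that $\cont$ cannot be replaced by $\aleph_0$. Can it be replaced by $\aleph_1$? Its only use in Proposition \ref{free} is to make room for the set $S'$ of Lemma \ref{saturated}.

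\item Corollary \ref{groups} gives a criterion that does not mention rigid models. Is there a similar criterion for a free type to be realized in a rigid model?

\item We used the countability of the language in each construction of generic points or limits. Does Theorem \ref{main} hold for uncountable languages, with $2^{|T|}$ in place of $\cont$?
\end{enumerate}

\end{document}
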